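# Streaming Interval Selection by First-Fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emek, Halldórsson and Rosén proved that a maximum set of disjoint intervals can be 2-approximated deterministically in one pass, in space linear in the output. We give a half-page proof. The algorithm partitions the stream into cliques by First-Fit and remembers two intervals per clique. If there are $m$ cliques, the optimum is at most $m$, and the remembered intervals contain two explicit solutions whose sizes sum to $m+1$. Choosing between them with one coin flip also gives a 2-competitive preemptive online algorithm. This improves the previous ratio of 6 and is optimal.

## 1. Introduction

Intervals of the real line arrive one at a time, in arbitrary order. They may be open, closed or half-open, and they may share endpoints. Let $\alpha\ge1$ be the maximum number of pairwise disjoint intervals in the stream. We prove the main theorem of Emek, Halldórsson and Rosén [7, Section 3] in the following form.

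**Theorem 1.** *There is a deterministic one-pass algorithm that outputs $k\ge(\alpha+1)/2$ pairwise disjoint input intervals. Its memory between arrivals is a list of at most $4k-2$ input intervals.*

### Previous work

The original proof [7] maintains "actual" and "virtual" intervals. It uses seven invariants and a table of 27 cases. The same paper shows that no ratio $2-\varepsilon$ is achievable in sublinear space.

The simplest previous proof I know is by Cabello and Pérez-Lantero [5], which work in 2026 still cites as the simpler algorithm [2]. It also achieves $(\alpha+1)/2$, with $O(\log\alpha)$ time per arrival. Their algorithm maintains a partition of the line into windows and stores two extreme intervals per window. It discards intervals that cross a boundary, and it splits a window once the window contains two disjoint intervals. The analysis has two parts:

- an induction with a case analysis, showing that the window invariants hold and that the extreme intervals can be recovered after a split;
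- a count of the optimal intervals that lie inside windows and across boundaries.

In the *preemptive online* model, the algorithm must hold a set of disjoint intervals at all times. It may accept an interval only on arrival, and may later drop it permanently. Adler and Azar [1] gave a randomized 16-competitive algorithm, and [7] improved the ratio to 6. This is the bound reported in [4] and, in July 2026, in [3].

### What is new

1. **A simpler proof of Theorem 1 (Section 2).** There is one update rule, and the only invariant restates that rule. There are no windows, no splits and no classification of optimal intervals.
2. **An optimal online algorithm (Section 3).** The same proof gives competitive ratio 2, using one random bit and $O(\alpha)$ stored intervals.

Section 4 gives a short proof of the matching lower bound in both models. It is not needed for Theorem 1. The additional results of [7] on proper intervals and multiple passes are not treated here.

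Two ingredients are known. Representing a clique by its two extreme intervals is taken from [5]. First-Fit clique partition is classical: Gyárfás and Lehel [9] studied it as colouring of the complement graph, and on intervals it is known to use at most $2\alpha-1$ cliques (see also [10]). To my knowledge, its use for streaming selection is new, as are the two solutions $L$ and $R$ below. No proof in this paper relies on a cited result.

## 2. Proof of Theorem 1

The algorithm groups the intervals into *classes*, listed in order of creation. The *core* of a class is the intersection of its members.

> **First-Fit.** Put each arriving interval into the oldest class whose core it meets. If there is no such class, start a new one.

For each class, store only a member that ends first and a member that starts last. (At equal coordinates, prefer an open endpoint to a closed one.) The core is the intersection of these two members, so they suffice to run the rule.

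Cores are nonempty and can only shrink. The rule therefore gives, at all times:

$$\text{Every interval misses the cores of all classes older than its own.}\tag{$*$}$$

In particular, the cores are pairwise disjoint. Name them $K_1,\dots,K_m$ **from left to right**. Let $a_i$ and $b_i$ be the stored first-ending and last-starting members of the class of $K_i$. Thus $a_i$ ends where $K_i$ ends, and $b_i$ starts where $K_i$ starts.

> **Output** the larger of
> $$L=\{a_1\}\cup\{a_i : i>1,\ K_i\text{ is younger than }K_{i-1}\},$$
> $$R=\{b_m\}\cup\{b_i : i<m,\ K_i\text{ is younger than }K_{i+1}\}.$$

*Both sets are feasible.* Let $a_i,a_j\in L$ with $i<j$. The interval $a_j$ contains $K_j$ and, by $(*)$, misses $K_{j-1}$. So it lies entirely to the right of $K_{j-1}$. The interval $a_i$ ends where $K_i$ ends, which is no later than $K_{j-1}$ ends. Hence $a_i\cap a_j=\emptyset$. The argument for $R$ is the mirror image.

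*One of them is large.* Each of the $m-1$ pairs of neighbouring cores contributes exactly one interval: to $L$ if the right core is younger, and to $R$ otherwise. Adding $a_1$ and $b_m$ gives

$$|L|+|R|=m+1.$$

The members of a class share a point, so $\alpha\le m$. The output size $k$ therefore satisfies

$$k\ \ge\ \frac{m+1}{2}\ \ge\ \frac{\alpha+1}{2}.$$

Classes are never deleted, so the list never holds more than $2m\le 4k-2$ intervals. ∎

**Example.** Take the stream $[4,7]$, $[6,9]$, $[1,5]$, $[0,2]$, $[8,11]$, $[10,12]$, for which $\alpha=3$. The final cores are $[1,2]$, $[6,7]$, $[10,11]$, and the middle one is oldest. So $L=\{[0,2],[8,11]\}$ and $R=\{[1,5],[10,12]\}$.

**Space in bits.** The algorithm only compares endpoints. If endpoints have $b$ bits, then $\log m=O(b)$, because the cores are distinct. The total space, including the final sort, is thus $O(kb)$ bits. This is linear in the length of the output, as in [7].

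**Time.** To match the update time of [5], keep the cores in a balanced search tree in left-to-right order, with each node recording the oldest class in its subtree. The cores that meet a new interval are consecutive, so one range-minimum query finds the oldest. Shrinking a core does not change the order. Each arrival therefore takes $O(\log(\alpha+1))$ time.

## 3. A 2-competitive online algorithm

**Theorem 2.** *There is a preemptive online algorithm that uses one random bit, stores $O(\alpha)$ intervals, and on every fixed stream holds at least $(\alpha+1)/2$ intervals in expectation.*

*Proof.* Run First-Fit, replacing a stored member only when the new interval strictly improves on it. Flip a fair coin at the start. On heads always hold the current $L$, and on tails always hold the current $R$. By Section 2, the set held is feasible and has expected size $(m+1)/2\ge(\alpha+1)/2$.

It remains to check that when $I$ arrives, no interval other than $I$ enters $L$. The case of $R$ is symmetric.

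- If $I$ joins an existing class, the order and ages of the cores do not change. The only possible change to $L$ is that $I$ replaces the first-ending member of that class.
- If $I$ starts a new class, that class is the youngest, so $I$ enters $L$. The only other class affected is its right neighbour, if there is one. That class now has a younger core on its left, so it contributes nothing to $L$. ∎

Fung, Poon and Zheng [8] earlier used a single coin flip between two deterministic algorithms, for special weighted instances arriving in left-to-right order.

## 4. The guarantee is best possible

We use the stack gadget of [7]: many mutually intersecting intervals, of which a random one later turns out to be the only useful one. We arrange the stacks along a path instead of a binary tree, in the spirit of the chained constructions of [6]. Logarithms are to base 2.

**Theorem 3.** *For all integers $q\ge1$ and $N\ge2$, there is a distribution on streams of $n=qN+q+1$ intervals, with nonnegative integer endpoints of size $O(qN^2)$ and with $\alpha=2q+1$, such that:*

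*(a) every randomized preemptive online algorithm, with any amount of memory, has expected solution size at most $q+1+q/N$;*

*(b) every randomized one-pass algorithm with $s$ bits of memory has expected solution size at most*

$$q+1+q\left(\frac{s+2N}{N\log N}+2^{-N}\right).$$

*Proof.* Choose the following independently and uniformly:

- indices $i_1,\dots,i_{q+1}\in\{1,\dots,N\}$;
- offsets $u_{t,j}\in\{0,\dots,N-1\}$, for $1\le t\le q$ and $1\le j\le N$.

Put $x_0=0$ and $x_t=2N(tN+i_t)$ for $1\le t\le q$. *Stack $t$* consists of the intervals

$$J_{t,j}=\bigl[\,x_{t-1}+j,\ \ 2N(tN+j)-u_{t,j}\,\bigr),\qquad 1\le j\le N.$$

The stream presents stacks $1,\dots,q$ in order, followed by

$$Z_t=[\,x_{t-1}+i_t-1,\ \ x_{t-1}+i_t\,),\qquad 1\le t\le q+1.$$

Call $G_t=J_{t,i_t}$ the *good* interval of stack $t$.

Since $x_{t-1}\le 2tN^2$, every interval of stack $t$ contains the point $x_{t-1}+N$. The intervals $Z_1,G_1,Z_2,\dots,G_q,Z_{q+1}$ are disjoint and appear in this order on the line. Hence $\alpha=2q+1$.

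If $j<i_t$, then $J_{t,j}\supseteq Z_t$. If $j>i_t$, then $J_{t,j}\supseteq[x_t,x_t+N)\supseteq Z_{t+1}$. So every input interval that is not good contains one of $Z_1,\dots,Z_{q+1}$, and a solution has at most $q+1$ such intervals. It remains to bound, for each $t$, the probability that $G_t$ is output.

(a) At the end of stack $t$, the algorithm holds at most one interval of that stack. The stream so far is independent of $i_t$. So the algorithm holds $G_t$ with probability at most $1/N$, and it cannot acquire $G_t$ later.

(b) Fix the algorithm's random bits and all random choices except $i_t$ and $u=(u_{t,1},\dots,u_{t,N})$. The memory state $M$ after stack $t$ depends only on $u$, and the rest of the stream depends only on $i_t$. So the output is a function of $(M,i_t)$.

At most one output interval contains the point $x_{t-1}+i_t$. Its right endpoint determines a guess $g_M(i_t)$ for $u_{t,i_t}$; if there is no such interval, let the guess be $0$. If $G_t$ is output, this guess is correct.

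Let $\theta=(s+2N)/\log N$. By a union bound over sets of positions, a fixed vector agrees with $u$ in at least $\theta$ positions with probability at most $2^NN^{-\theta}$. There are at most $2^s$ vectors $g_M$. So, except with probability $2^{s+N}N^{-\theta}=2^{-N}$, all of them agree with $u$ in fewer than $\theta$ positions. Since $i_t$ is uniform and independent of $u$, the guess is correct with probability at most $\theta/N+2^{-N}$. ∎

Now fix $q$ and let $N\to\infty$. Endpoints have $b=\Theta(\log N)$ bits, so the input has $\Theta(nb)=\Theta(N\log N)$ bits. Consider any preemptive online algorithm, or any one-pass algorithm with $o(nb)$ bits of memory. The latter includes algorithms with $2^{o(\alpha b)}$ bits, so it covers both space regimes of [7]. By averaging, there is a fixed stream on which the algorithm's expected solution size is at most

$$q+1+o(1)=\frac{\alpha+1}{2}+o(1).$$

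Thus the guarantee in Theorems 1 and 2 is best possible for every odd $\alpha$. Taking $q$ large rules out every ratio $2-\varepsilon$ in both models.
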